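\documentclass[aps,pra,10pt,twocolumn,amsmath,amssymb]{revtex4-2}
\DeclareMathOperator{\Real}{Re}
\newcommand{\nth}{\bar n_\mathrm{th}}

\begin{document}

\title{Quantum limit to the tomography of non-Gaussian mechanical motion\\ via Stokes and anti-Stokes scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optical tomography of a mechanical oscillator returns an $s$-parameterized Wigner function, which can be negative only if $s>-1$. Here we find in closed form the least optomechanical cooperativity needed to reach a given $s$, at any bath occupation $\nth$ and optical efficiency $\eta$. The bound covers all time-dependent Stokes and anti-Stokes drives, all measurements of the collected light, and classical feedback, at weak or strong coupling. A two-step pulse with homodyne detection attains it up to corrections set by the ratio of mechanical decoherence to cavity decay. The negativity of an $n$-phonon-added thermal state becomes visible at a cooperativity that lies between $0.82(\nth+1)$ and $4.83(\nth+1)$ for every $\eta>0$. With optical loss, the noise of this pulse falls as the inverse square root of the cooperativity, whereas no drive with a fixed ratio of the two tones can beat the inverse cube root.
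\end{abstract}

\maketitle

\textit{Introduction.}---Photon counting can now herald non-Gaussian states of mechanical motion~\cite{Enzian,Patel,Patil}, and schemes for heralding Wigner-negative states continue to be developed~\cite{VannerKim,Galland,Bordin}. Seeing this negativity without subtracting noise from the data calls for a readout that adds less than the zero-point variance to a mechanical quadrature. Equivalently, the measured distribution $W_s$ must have $s>-1$~\cite{LP93}. Enzian \emph{et al.}~\cite{Enzian} characterized one- and two-phonon-subtracted thermal states by anti-Stokes scattering and reported $s=-219$. They proposed to pass $s=-1$ using homodyne detection and an overall efficiency above $50\%$.

Several other readouts are known. Short pulses~\cite{VannerPulsed} and balanced two-tone drives~\cite{Clerk,Brunelli} evade back-action. Amplification before detection counters optical loss~\cite{LP94}, and can be supplied by a mechanical parametric drive~\cite{Warszawski} or by two unequal tones. With the latter, Delaney \emph{et al.}~\cite{Delaney} achieved an added noise of $-8.5\pm2.0$~dB relative to the zero-point motion in microwave electromechanics, corresponding to $s\simeq-0.14$. Lammers and Hammerer~\cite{Lammers} derived the retrodictive measurements realized by common drive configurations, and Bemani \emph{et al.}~\cite{Bemani} compared linear measurement schemes. The ratio of two tones has also been optimized for steady-state squeezing~\cite{Kronwald}. Each of these works evaluates particular protocols. To our knowledge, the best $s$ that a device allows over all protocols has not been determined.

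In this Letter, we determine it. We prove a lower bound on the cooperativity that holds for arbitrary drive waveforms, non-Gaussian detection, and feedback, without eliminating the cavity. We then give a pulse that attains the bound when mechanical decoherence is slow compared with cavity decay. As the coupling grows, this pulse outperforms state swaps, back-action evasion, and transient amplification by an unbounded factor. We also show that the $50\%$ efficiency requirement applies to every protocol if the two scattering processes feed different optical modes. The work is entirely analytical, and the proofs are in the Supplementary Material.

\textit{Two-tone scattering scheme.}---A mechanical mode $b$ with amplitude decay rate $\gamma$ couples to one or more optical modes $a_j$ with amplitude decay rates $\kappa_j$. The pumps set complex anti-Stokes and Stokes coupling rates $G_{j-}(t)$ and $G_{j+}(t)$ and detunings $\Delta_j(t)$. The linearized resolved-sideband equations are
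\begin{align}
\dot b={}&-\gamma b+\sum_j\big(G_{j+}a_j^\dagger-G_{j-}^*a_j\big)+\sqrt{2\gamma}\,b_\mathrm{in},\nonumber\\
\dot a_j={}&-(\kappa_j+i\Delta_j)a_j+G_{j-}b+G_{j+}b^\dagger\nonumber\\
&+\sqrt{2\eta\kappa_j}\,c_j+\sqrt{2(1-\eta)\kappa_j}\,d_j .
\label{eq:model}
\end{align}
Here $b_\mathrm{in}$ is white thermal noise with occupation $\nth$, and $c_j,d_j$ are vacuum inputs. We write $\nu=2\nth+1$. The receiver obtains the fields $a_j^\mathrm{out}=\sqrt{2\eta\kappa_j}\,a_j-c_j$. Thus $0<\eta\le1$ is the product of the escape, transmission, and detector efficiencies. Unlike the overall efficiency of Ref.~\cite{Enzian}, it does not include the transduction from motion to light, which Eq.~\eqref{eq:model} describes explicitly.

The drives are limited only by the available cooperativity $C$:
\begin{equation}
\sum_j\frac{|G_{j-}(t)|^2+|G_{j+}(t)|^2}{\kappa_j\gamma}\le C\quad\text{for all }t .
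\label{eq:budget}
\end{equation}

\textit{Mechanical state readout.}---At $t=0$ the oscillator is in the state to be characterized and the modes $a_j$ are in vacuum. A \emph{protocol} may use any drives obeying Eq.~\eqref{eq:budget}, for any finite time. It may store the collected light and measure it in any way, including by photon counting. It may also use intermediate outcomes to change the drives or to apply classical forces. It ends with a number $x$.

Let $X=b+b^\dagger$, so that the zero-point variance is 1. The protocol has \emph{added noise} $V$ if, for every input state, $x$ is distributed as $X(0)$ plus an independent zero-mean Gaussian variable of variance $V$. The histogram of $x$ is then a marginal of $W_s$ with
\begin{equation}
s=-V .
\end{equation}
Changing the pump phases, $G_{j\pm}\to e^{\pm i\varphi}G_{j\pm}$, gives all the other marginals. Note that $V$ includes the thermal noise that enters during the readout.

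\textit{Results and discussion.}---Our main result is that every protocol with added noise $V$ satisfies $C\ge C_*(V)$, where
\begin{equation}
\begin{gathered}
C_*(V)=\Big(1+\frac{\nu}{V}\Big)\Big(\tau+\sqrt{1+\tau^2}\Big),\\
\tau=\frac{1-\eta}{V}-\eta V .
\end{gathered}
\label{eq:main}
\end{equation}
Both factors decrease with $V$, so this is equivalently an upper bound on $s$ at given $C$. It is independent of the number and linewidths of the optical modes.

The bound extends to non-Gaussian errors. Suppose only that $x$ has mean $\langle X\rangle$ and variance at most $\mathrm{Var}\,X+V$ for every state. Then $C\ge C_*(V)$ still holds for all protocols when $\eta\le1/2$, and for all protocols with predetermined drives at any $\eta$.

One resonant optical mode and homodyne detection suffice to approach the bound. Given $V$, define $|\psi|<\pi/4$, $B$, and $\epsilon$ by
\begin{equation}
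\begin{gathered}
\tan2\psi=\frac{(2\eta-1)V}{1-\eta+\eta V^2},\qquad B=V\tan\psi,\\
\epsilon=\frac{\gamma(\nu+V)}{\kappa(1-B)(1-\eta+\eta B)} .
\end{gathered}
\label{eq:psi}
\end{equation}
Put $G_*^2=\kappa\gamma C_*(V)$ and $\lambda=\sqrt{2\epsilon}\,G_*\cos\psi-\gamma$. The pulse first applies $G_-=-G_+=G_*/\sqrt2$ for a time $t_1<1.5\sqrt\epsilon/G_*$, specified in Sec.~\ref{sec:pulse}. It then applies
\begin{equation}
\begin{aligned}
G_-+G_+&=\sqrt2\,G_*\cos\psi,\\
G_--G_+&=\sqrt2\,G_*\sin\psi-\lambda\sqrt\epsilon .
\end{aligned}
\label{eq:step2}
\end{equation}
Provided $\epsilon\le(1+\nu/V)/7$, a linear filter on the homodyne current gives
\begin{equation}
|s|\le Ve^{5\epsilon}\quad\text{with}\quad C\le(1+\epsilon)^2C_*(V).
\label{eq:achieve}
\end{equation}
Since $\epsilon\propto\gamma/\kappa$, $C_*(V)$ is exactly the least cooperativity in the limit $\gamma/\kappa\to0$. For a given device, $\epsilon\le\gamma(\nu+V)/[(1-\eta)\kappa]$, and at $V=1$ one has $\epsilon<10\gamma(\nth+1)/\kappa$ for every $\eta$. Weak coupling is not assumed.

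The second step is an unbalanced drive of the kind used in Refs.~\cite{Delaney,Kronwald}, here with the optimal ratio and filter. For small $\epsilon$ it amplifies the motion if $\eta<1/2$ and damps it if $\eta>1/2$. By itself it measures $X+\sqrt\epsilon\,(a+a^\dagger)$, and so picks up the vacuum noise initially inside the cavity. The first step writes that noise onto $X$ with the opposite sign, so that it cancels.

We now apply these results to heralded states. Adding or subtracting $n$ phonons on a thermal state of occupation $\bar n$ gives
\begin{equation}
W_s(\beta)=\frac{\mu^n\,e^{-|\beta|^2/(m+\mu)}}{\pi(m+\mu)^{n+1}}\,
L_n\!\Big(\frac{-m|\beta|^2}{\mu(m+\mu)}\Big),
\label{eq:Ws}
\end{equation}
where $L_n$ is a Laguerre polynomial. For subtraction, $m=\bar n$ and $\mu=(1-s)/2$, and $W_s$ is positive. For addition, $m=\bar n+1$ and $\mu=-(1+s)/2$. In that case $W_s$ changes sign on $n$ circles whenever $s>-1$, in agreement with the known nonclassicality of these states~\cite{Agarwal,Lee}. Setting $V=1$ in Eq.~\eqref{eq:main} therefore gives the threshold
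\begin{equation}
C_\mathrm{th}=2(\nth+1)\Big[1-2\eta+\sqrt{1+(1-2\eta)^2}\Big].
\label{eq:threshold}
\end{equation}
If $C\le C_\mathrm{th}$, no protocol yields a negative $W_s$ for any state. If $C>C_\mathrm{th}$ and $\gamma/\kappa$ is small enough, the two-step pulse yields a negative $W_s$ for every phonon-added thermal state. Going from perfect to arbitrarily poor detection raises $C_\mathrm{th}$ by only a factor $(1+\sqrt2)^2$. Table~\ref{tab} compares $C_\mathrm{th}$ with the requirements of established readouts.

\begin{table}[t]
\caption{Value that $C/(\nth+1)$ must exceed to obtain $s>-1$. A dash means that no cooperativity suffices. The first three rows are derived from Eq.~\eqref{eq:model} in Sec.~\ref{sec:sep}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Optical efficiency $\eta$ & 0.1 & 0.25 & 0.5 & 0.75 & 1\\
\hline
Single tone & -- & -- & -- & 2 & 1\\
Back-action evasion & 10 & 4 & 2 & 1.33 & 1\\
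High gain, then detection & 4.83 & 4.83 & 4.83 & 4.83 & 4.83\\
Optimum, Eq.~\eqref{eq:threshold} & 4.16 & 3.24 & 2 & 1.24 & 0.83
\end{tabular}
\end{ruledtabular}
\end{table}

The advantage of the two-step pulse grows as $s\to0$. For any fixed device with $\eta<1$, Eqs.~\eqref{eq:main} and \eqref{eq:achieve} show that the optimal $|s|$ at large $C$ is $\sqrt{2(1-\eta)\nu/C}$, up to a bounded factor that tends to 1 as $\gamma/\kappa\to0$. State swaps, back-action evasion, and transient amplification all drive one resonant mode with a constant ratio $G_+:G_-$ and constant phases. For any such drive, with any pulse envelope and any receiver, we prove
\begin{equation}
|s|\ge\left[\frac{2(1-\eta)\gamma\nu^2}{9\kappa\,C}\right]^{1/3}.
\label{eq:cube}
\end{equation}
Switching the ratio once thus improves the scaling from at best $C^{-1/3}$ to $C^{-1/2}$, and no further control can improve the exponent.

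It matters that both tones scatter into the same optical mode. In a travelling-wave Brillouin resonator such as that of Ref.~\cite{Enzian}, the Stokes and anti-Stokes signals occupy different modes. If each mode $a_j$ takes part in only one of the two processes, every protocol obeys the stronger condition
\begin{equation}
C\,\big(|2\eta-1|-\tau\big)\ge1+\nu/V .
\label{eq:separate}
\end{equation}
A single tone attains this as $\gamma/\kappa\to0$: anti-Stokes for $\eta\ge1/2$ and Stokes for $\eta\le1/2$. In such a device $s>-1$ requires both $\eta>1/2$ and $C>(\nth+1)/(2\eta-1)$, even if the two signals are measured jointly.

As an illustration, take $\eta=0.1$, close to the product of the taper and heterodyne-arm efficiencies quoted in Ref.~\cite{Enzian}, and their $\kappa/2\pi\simeq47$~MHz. Suppose that the 8~GHz mode is held near 4~K, so that $\nth=10$, and assume $\gamma/2\pi=10$~kHz. With a shared optical mode, $C_*(1/2)\simeq162$, and Eq.~\eqref{eq:achieve} guarantees $s\ge-0.52$ at $C=164$. Back-action evasion needs $C\ge430$ for $s=-1/2$. With separate modes, $s>-1$ is impossible at any power.

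\textit{Conclusions and outlook.}---Equation~\eqref{eq:main} gives the trade-off between cooperativity, temperature, optical efficiency, and phase-space resolution in sideband tomography. When $\epsilon\ll1$, a two-step pulse and a homodyne detector come within a factor $1+O(\epsilon)$ of it, so photon counting and feedback can bring no significant further reduction of the added noise. For Brillouin devices, the results favor geometries in which one optical mode receives both sidebands.

The analysis has three limitations. First, when $\gamma\nu\gtrsim\kappa$, as at room temperature in Ref.~\cite{Enzian}, the bounds hold but we have not shown that they are attained. Second, for non-Gaussian errors we have not treated adaptive drives with $\eta>1/2$. Third, the model takes the couplings to be freely programmable within the rotating-wave approximation, and it excludes squeezed inputs, coherent feedback, and parametric drives. Equation~\eqref{eq:main} is the benchmark against which those additional resources can be judged.

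\onecolumngrid
\clearpage
\setcounter{equation}{0}
\def\theequation{S\arabic{equation}}

\section*{Supplementary Material}

Section~\ref{sec:filter} bounds the noise of every linear filter of the output, and Sec.~\ref{sec:general} extends any such bound to arbitrary protocols. Together they prove Eq.~\eqref{eq:main}. The remaining sections prove Eqs.~\eqref{eq:achieve}, \eqref{eq:cube}, \eqref{eq:separate}, and \eqref{eq:Ws}, in that order.

\subsection{Noise of a filtered output quadrature}\label{sec:filter}

\subsubsection{Signal and noise}

Fix bounded drive waveforms on $[0,T]$. Every quadrature of the collected light has the form
\begin{equation}
Z_h=\sum_j\int_0^T\! dt\,\big(h_j^*a_j^\mathrm{out}+\mathrm{h.c.}\big)
\end{equation}
with square-integrable complex filters $h_j(t)$. Let $p$ and $q_j$ solve
\begin{equation}
\begin{aligned}
\dot p&=\gamma p-\sum_j\big(G_{j-}^*q_j+G_{j+}q_j^*\big),\\
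\dot q_j&=\big[(1-2\eta)\kappa_j-i\Delta_j\big]q_j+G_{j-}p-G_{j+}p^*-\sqrt{2\eta\kappa_j}\,k_j,
\qquad k_j=h_j-\sqrt{2\eta\kappa_j}\,q_j,
\end{aligned}
\label{S:adj}
\end{equation}
with $p(T)=q_j(T)=0$. Add the integrand of $Z_h$ to the time derivative of $p^*b+\sum_jq_j^*a_j+\mathrm{h.c.}$ By Eqs.~\eqref{eq:model} and \eqref{S:adj}, all terms in $b$ and $a_j$ cancel. Integration then gives
\begin{align}
Z_h&=p^*(0)b(0)+p(0)b^\dagger(0)+\Phi_h,\label{S:Z}\\
\Phi_h&=\sum_jq_j^*(0)a_j(0)+\int_0^T\!dt\Big[\sqrt{2\gamma}\,p^*b_\mathrm{in}
+\sum_j\Big(\sqrt{2(1-\eta)\kappa_j}\,q_j^*d_j-k_j^*c_j\Big)\Big]+\mathrm{h.c.}\nonumber
\end{align}
The noise $\Phi_h$ is Gaussian, has zero mean, and is independent of the initial mechanical state. Its variance is
\begin{equation}
N_h=\sum_j|q_j(0)|^2+\int_0^T\!\ell\,dt,\qquad
\ell=2\gamma\nu|p|^2+\sum_j\big[2(1-\eta)\kappa_j|q_j|^2+|k_j|^2\big].
\label{S:N}
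\end{equation}
In particular, if $p(0)=1$, measuring $Z_h$ is a protocol with added noise $N_h$.

For one resonant mode with real couplings, put $u=G_-+G_+$ and $v=G_--G_+$. Equation~\eqref{eq:budget} becomes $u^2+v^2\le2\kappa\gamma C$. The real and imaginary parts of Eq.~\eqref{S:adj} decouple and contribute additively to $N_h$. The real parts obey
\begin{equation}
\dot p=\gamma p-uq,\qquad \dot q=vp+(1-2\eta)\kappa q-\sqrt{2\eta\kappa}\,k,
\label{S:real}
\end{equation}
and the imaginary parts obey the same equations with $u$ and $v$ exchanged.

\subsubsection{An inequality for all waveforms}

We use the storage-function method of control theory~\cite{Willems}. Define
\begin{equation}
g(B)=(1-B)(1-\eta+\eta B),
\end{equation}
which is positive exactly on the interval $I=(1-1/\eta,\,1)$. Choose $V>0$ and constants $B_j\in I$, and set $U=V|p|^2-\sum_jB_j|q_j|^2$. From Eq.~\eqref{S:adj}, the quantity $R=\ell+\dot U$ is
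\begin{align}
R=2\gamma(\nu+V)|p|^2+\sum_j\Big\{&\big|k_j+B_j\sqrt{2\eta\kappa_j}\,q_j\big|^2+2\kappa_jg(B_j)|q_j|^2\nonumber\\
&-2\Real\Big[q_j^*\big((V+B_j)G_{j-}p+(V-B_j)G_{j+}p^*\big)\Big]\Big\}.
\label{S:R}
\end{align}
Because $U(T)=0$, we have the identity
\begin{equation}
N_h=V|p(0)|^2+\sum_j(1-B_j)|q_j(0)|^2+\int_0^TR\,dt .
\label{S:id}
\end{equation}
Completing the square in each $q_j$ shows that $R\ge0$, for all values of its arguments, whenever
\begin{equation}
\sum_j\frac{M_j^2}{4\gamma\kappa_jg(B_j)}\le\nu+V,\qquad
M_j=|V+B_j|\,|G_{j-}|+|V-B_j|\,|G_{j+}| .
\label{S:cond}
\end{equation}
If this holds at all times, Eq.~\eqref{S:id} gives $N_h\ge V|p(0)|^2$ for every filter.

Now take all $B_j=B=V\tan\psi$. The Cauchy--Schwarz inequality gives $M_j^2\le2(V^2+B^2)(|G_{j-}|^2+|G_{j+}|^2)$. Hence Eq.~\eqref{S:cond} follows from Eq.~\eqref{eq:budget} if
\begin{equation}
C\le\frac{2(\nu+V)g(B)}{V^2+B^2}=\Big(1+\frac\nu V\Big)\big[\tau+\sigma\cos2\psi+(2\eta-1)\sin2\psi\big],
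\qquad\sigma=\frac{1-\eta}V+\eta V .
\label{S:opt}
\end{equation}
Since $\sigma^2+(2\eta-1)^2=1+\tau^2$, the maximum of the right side is $C_*(V)$. It is attained at the angle in Eq.~\eqref{eq:psi}. The maximum is positive, so the maximizing $B$ lies in $I$. We have proved that
\begin{equation}
C\le C_*(V)\quad\Longrightarrow\quad N_h\ge V|p(0)|^2\ \text{ for all admissible drives and all }h .
\label{S:filter}
\end{equation}

\subsection{Arbitrary measurements and feedback}\label{sec:general}

\subsubsection{Protocols}

A protocol has an arbitrary finite number of rounds, which partition $[0,T]$. The drives and classical forces in each round are determined by the outcomes of earlier rounds. The receiver holds all the light collected so far, together with any ancillas that are initially uncorrelated with the system. Between rounds it applies an arbitrary quantum instrument with countably many outcomes. At the end it performs an arbitrary measurement with outcome $x\in\mathbb R$.

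Each history $o$ of intermediate outcomes fixes one set of waveforms. Operations on light that has already left commute with the later evolution of the system. The joint probability of $o$ and any event for $x$ is therefore the expectation of an operator $0\le E_o\le1$ on the collected field, evaluated as if those waveforms had been fixed in advance. Classical forces only displace this field by a known amount, and can be absorbed into $E_o$.

We prove the following statement. \emph{If the waveforms of every history satisfy}
\begin{equation}
N_h\ge V_0\,[\Real p(0)]^2\quad\text{for all }h,
\label{S:hyp}
\end{equation}
\emph{then the added noise of the protocol is at least $V_0$.} This implies the main bound. Indeed, if $C<C_*(V)$, then $C<C_*(V_0)$ for some $V_0>V$, and Eq.~\eqref{S:filter} excludes added noise $V$.

\subsubsection{Moving the signal into the noise inputs}

The first step is in the spirit of the purification and channel-simulation bounds of quantum metrology~\cite{Escher,DDM}. Let $|\phi_\theta\rangle$ be a pure squeezed state with $\mathrm{Var}\,X=\delta$, displaced so that $\langle X\rangle=\theta$. Purify the bath by writing $b_\mathrm{in}=\sqrt{\nth+1}\,e_1+\sqrt{\nth}\,e_2^\dagger$ with vacuum fields $e_{1,2}$. All the noise modes, including $a_j(0)$, are then in the vacuum of one Fock space. We may write $\Phi_h=A(\xi_h)+A^\dagger(\xi_h)$, where $A^\dagger$ is the creation operator, $\xi_h$ is real-linear in $h$, and $\|\xi_h\|^2=N_h$.

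Fix a history. By Eq.~\eqref{S:hyp}, the map $\xi_h\mapsto\Real p(0)$ is a well-defined real-linear functional of norm at most $V_0^{-1/2}$. The Riesz theorem supplies a vector $w$ with
\begin{equation}
\Real\langle w,\xi_h\rangle=\Real p(0)\ \text{ for all }h,\qquad \|w\|^2\le1/V_0 .
\label{S:w}
\end{equation}
By Eq.~\eqref{S:Z}, replacing $|\phi_0\rangle$ by $|\phi_\theta\rangle$ multiplies $\langle e^{iZ_h}\rangle$ by $e^{i\theta\Real p(0)}$. By Eq.~\eqref{S:w}, so does keeping $|\phi_0\rangle$ and putting the noise modes in the coherent state $|\theta w/2\rangle$. The two preparations give the same characteristic functional, and hence the same state of the collected light.

\subsubsection{Gaussian added noise}

We use Hardy's theorem in the following form~\cite{Hardy}. If $F$ is entire, $|F(\theta)|\le Ke^{\alpha|\theta|^2}$ on $\mathbb C$, and $|F(\theta)|\le Ke^{-\alpha\theta^2}$ on $\mathbb R$, with $K,\alpha>0$, then $F$ is a constant multiple of $e^{-\alpha\theta^2}$.

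Let $P_o(\theta)$ be the probability of obtaining the history $o$ and $|x|\le1$ for the input $|\phi_\theta\rangle$. By the preceding construction, there is a $\theta$-independent contraction $K_o$ such that
\begin{equation}
P_o(\theta)=\big\|K_o|\theta w/2\rangle\big\|^2=e^{-\theta^2\|w\|^2/4}\|f(\theta)\|^2,\qquad
f(\theta)=K_o\,e^{\theta A^\dagger(w)/2}|0\rangle .
\end{equation}
The vector-valued function $f$ is entire, and $\|f(\theta)\|\le e^{|\theta|^2/(8V_0)}$ on $\mathbb C$.

Suppose that the added noise is $V<V_0$. Choose $\delta$ and $V'$ with $V+\delta<V'<V_0$. The outcome $x$ is Gaussian with mean $\theta$ and variance $V+\delta$, so $P_o(\theta)\le\Pr(|x|\le1)\le K^2e^{-\theta^2/(2V')}$ for some $K$. On the real axis, therefore,
\begin{equation}
\|f(\theta)\|\le K\exp\Big[-\frac{\theta^2}{8V_0}-\frac{\theta^2}{4}\Big(\frac1{V'}-\frac1{V_0}\Big)\Big].
\label{S:decay}
\end{equation}
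Hardy's theorem makes each component of $f$ a multiple of $e^{-\theta^2/(8V_0)}$. The faster decay in Eq.~\eqref{S:decay} forces that multiple to vanish. Thus $P_o(0)=0$ for every history, which contradicts $\sum_oP_o(0)=\Pr(|x|\le1)>0$. Hence $V\ge V_0$, as claimed.

\subsubsection{Non-Gaussian added noise}

Assume now only that $x$ has mean $\theta$ and variance at most $\delta+V$ for the inputs $|\phi_\theta\rangle$. The quantum Cram\'er--Rao bound~\cite{Helstrom} states that an unbiased estimate of $\theta$ from the coherent state $|\theta\sqrt J/2\rangle$ has variance at least $1/J$. For predetermined drives, $w$ is the same for all histories, so the entire protocol is a measurement on $|\theta w/2\rangle$. This gives $\delta+V\ge V_0$, and we let $\delta\to0$.

For adaptive drives we need a displacement that depends only on past drives. Let $\eta\le1/2$ and $C<C_*(V_0)$. Then Eq.~\eqref{S:opt} holds at $V_0$ for some $B\in I$ with $B<0$. For $\eta<1/2$ this is the maximizer, and for $\eta=1/2$ it is a small perturbation of the maximizer. Let $\bar b,\bar a_j$ be the c-number solution of Eq.~\eqref{eq:model} with $\bar b(0)=1$, $\bar a_j(0)=0$, and inputs
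\begin{equation}
\bar b_\mathrm{in}=-\sqrt{2\gamma}\,\frac{\nu\bar b}{V_0},\qquad
\bar c_j=\sqrt{2\eta\kappa_j}\,\bar a_j,\qquad
\bar d_j=-\sqrt{2(1-\eta)\kappa_j}\,\frac{\bar a_j}{|B|} .
\label{S:causal}
\end{equation}
Its output vanishes. By linearity, displacing $b(0)$ by $\theta/2$ has the same effect on the collected light as displacing the inputs by $-\theta/2$ times Eq.~\eqref{S:causal}. The shift $\bar b_\mathrm{in}$ is produced by shifting $e_1$ and $e_2$ by $\sqrt{\nth+1}\,\bar b_\mathrm{in}/\nu$ and $\sqrt{\nth}\,\bar b_\mathrm{in}^*/\nu$, whose squared moduli sum to $|\bar b_\mathrm{in}|^2/\nu$. Direct substitution gives
\begin{equation}
\frac{|\bar b_\mathrm{in}|^2}{\nu}+\sum_j\big(|\bar c_j|^2+|\bar d_j|^2\big)
+\frac{d}{dt}\Big(\frac{|\bar b|^2}{V_0}+\sum_j\frac{|\bar a_j|^2}{|B|}\Big)=-R\le0,
\end{equation}
where $R$ is Eq.~\eqref{S:R} evaluated at $V=V_0$, $p=\bar b/V_0$, $q_j=\bar a_j/|B|$, and $k_j=-B\sqrt{2\eta\kappa_j}\,q_j$. The total squared norm of the input shifts is thus at most $1/V_0$ along every history.

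The shifts required in a round are known at its start, apart from the factor $\theta$. They can therefore be split off, round by round, from a single coherent state $|\theta/(2\sqrt{V_0})\rangle$, using beamsplitters whose settings do not depend on $\theta$. The adaptive protocol is again a measurement on one coherent state, and $V\ge V_0$ follows as before.

\subsection{Pulses that attain the limit}\label{sec:pulse}

\subsubsection{Stationary solution}

We use Eq.~\eqref{S:real} with a real filter, which corresponds to homodyne detection at a fixed phase. Suppose that $u_*>0$, $v_*$, and $B\in I$ satisfy
\begin{equation}
M:=u_*V+v_*B>0,\qquad M^2=4\gamma\kappa(\nu+V)g,\qquad Mg'=2v_*g,
\label{S:stat}
\end{equation}
where $g$ and its derivative $g'$ are evaluated at $B$. Define $z=M/(2\kappa g)$ and $\lambda=u_*z-\gamma$. Then
\begin{equation}
z^2=\frac{\gamma(\nu+V)}{\kappa g},\qquad Mz=2\kappa gz^2=2\gamma(\nu+V),\qquad\kappa g'z=v_* .
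\label{S:z}
\end{equation}
Choose the filter $h=(1-B)\sqrt{2\eta\kappa}\,q$, so that $k=-B\sqrt{2\eta\kappa}\,q$. Equations~\eqref{S:real} and \eqref{S:N} become
\begin{equation}
\dot p=\gamma p-uq,\qquad\dot q=vp-\frac{v_*}{z}\,q,\qquad\ell=2\gamma\nu p^2+2\kappa(g-Bg')q^2,
\label{S:closed}
\end{equation}
where $g-Bg'=1-\eta+\eta B^2\ge0$. At $q=zp$, Eq.~\eqref{S:z} gives $\ell/p^2=2\gamma\nu+Mz-2Bv_*z=2\lambda V$. It follows that $\lambda>0$ and that
\begin{equation}
\ell\le2\lambda Vp^2\quad\text{for }0\le q\le zp,\quad\text{with equality at }q=zp .
\label{S:ell}
\end{equation}

The solutions below decay as $e^{-\lambda t}$ but do not vanish at a finite time. To terminate one, note that Eq.~\eqref{S:real} with constant $u\ne0$ and constant $v$ is controllable through $k$, because $\eta>0$. From any late time $t_2$, the filter can therefore bring $(p,q)$ to zero within a fixed further interval. This adds at most a constant times $p(t_2)^2$ to $N_h$, which can be made arbitrarily small. The argument also applies when the driven system amplifies.

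\subsubsection{The two-step pulse}

Take $B=V\tan\psi$ from Eq.~\eqref{eq:psi}, $u_*=\sqrt2G_*\cos\psi$, and $v_*=\sqrt2G_*\sin\psi$. Then $M=\sqrt2G_*\sqrt{V^2+B^2}$. Equality in Eq.~\eqref{S:opt} at $C=C_*(V)$ is the second condition of Eq.~\eqref{S:stat}. Maximality in $B$ gives $g'/g=2B/(V^2+B^2)$, which is the third. Here $z^2=\epsilon$.

Comparing the maximum with the value at $B=0$ gives $g\ge1-\eta$. Equation~\eqref{S:opt} also gives $g\ge V(\tau+\sqrt{1+\tau^2})/2$, which is at least $(\sqrt2-1)/2$ at $V=1$. These yield the two bounds on $\epsilon$ in the main text.

Start from $p(0)=1$ and $q(0)=0$. In the first step $u=0$ and $v=\sqrt2G_*$. Then $p=e^{\gamma t}$, and $\zeta=q/p$ obeys
\begin{equation}
\dot\zeta=\sqrt2G_*-(v_*+\gamma z)\,\zeta/z .
\end{equation}
The step ends at the time $t_1$ at which $\zeta=z$. Since $|\psi|<\pi/4$, we have $v_*<G_*$ and $M<2G_*V$. The assumption on $\epsilon$ then gives $\gamma z=M\epsilon/[2(\nu+V)]\le G_*/7$. Hence $\dot\zeta\ge G_*[\sqrt2-8\zeta/(7z)]$, and
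\begin{equation}
t_1\le\frac{7z}{8G_*}\ln\frac{\sqrt2}{\sqrt2-8/7}<\frac{3z}{2G_*} .
\end{equation}

In the second step $u=u_*$ and $v=v_*-\lambda z$, as in Eq.~\eqref{eq:step2}. Equation~\eqref{S:closed} is solved by $q=zp$ and $p=p(t_1)e^{-\lambda(t-t_1)}$. By Eq.~\eqref{S:ell}, the first step contributes at most $2\lambda Vt_1p(t_1)^2$ to the noise, and the second contributes exactly $Vp(t_1)^2$. Therefore
\begin{equation}
N_h\le Ve^{2\gamma t_1}(1+2\lambda t_1)\le Ve^{2u_*zt_1}\le Ve^{3\sqrt2\,\epsilon}<Ve^{5\epsilon},
\end{equation}
which leaves room for termination at a finite time. In both steps $\sqrt{u^2+v^2}\le\sqrt2G_*+\lambda z\le\sqrt2G_*(1+\epsilon)$. This proves Eq.~\eqref{eq:achieve}.

For a fixed device with $\eta<1$, as $V\to0$ we have $\epsilon\to\epsilon_0=\gamma\nu/[(1-\eta)\kappa]$ and $V^2C_*(V)\to2(1-\eta)\nu$. The assumption on $\epsilon$ is then eventually satisfied. As $C\to\infty$, the ratio of the optimal $|s|$ to $\sqrt{2(1-\eta)\nu/C}$ is thus asymptotically between $1$ and $(1+\epsilon_0)e^{5\epsilon_0}$.

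\subsection{Drives with a fixed ratio of the two tones}

Let $\eta<1$, and let $G_\pm(t)$ be constant multiples of one real envelope. The constant phases can be absorbed into $a$ and $b$, which rotates the target quadrature. It suffices to prove a bound $N\ge V_0\,p(0)^2$ on the noise $N$ of the real system~\eqref{S:real}, uniformly in the ratio $u:v$. The same bound then holds for the imaginary parts, and their sum gives $N_h\ge V_0|p(0)|^2$.

If $u\equiv0$, then $p(0)=0$ and there is nothing to prove. Otherwise write $v=ru$ with $r$ constant, and normalize $p(0)=1$. Define
\begin{equation}
D=2(1-2\eta)\kappa q^2-2\sqrt{2\eta\kappa}\,qk,\qquad\ell_\mathrm{o}=2(1-\eta)\kappa q^2+k^2 .
\end{equation}
We have $\ell_\mathrm{o}-BD=(k+B\sqrt{2\eta\kappa}\,q)^2+2\kappa g(B)q^2$. Evaluating this at the two ends of $I$ gives $-\eta\ell_\mathrm{o}/(1-\eta)\le D\le\ell_\mathrm{o}$. The couplings cancel in $\frac{d}{dt}(q^2+rp^2)=D+2\gamma rp^2$, so
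\begin{equation}
q(t)^2=-r\Big[p(t)^2+2\gamma\int_t^Tp^2\,dt'\Big]-\int_t^TD\,dt' .
\label{S:cons}
\end{equation}
At $t=0$ this gives $-r[1+2\gamma\int_0^Tp^2dt]=q(0)^2+\int_0^TD\,dt\le N$. Whenever $|p(t)|\le1$, the first term on the right of Eq.~\eqref{S:cons} is therefore at most $N$, for either sign of $r$. The second term is at most $\eta N/(1-\eta)$. Hence $q(t)^2\le N/(1-\eta)$ at all such times.

Since $p(T)=0$, there is an interval over which $p$ goes from 1 to 0 while staying in $[0,1]$. On this interval $-\dot p\le|uq|\le\sqrt{2\kappa\gamma CN/(1-\eta)}$. Integrating over it and using $2\gamma\nu\int p^2dt\le N$, we find
\begin{equation}
\frac13=\int(-\dot p)\,p^2\,dt\le\sqrt{\frac{2\kappa\gamma CN}{1-\eta}}\;\frac{N}{2\gamma\nu},
\qquad\text{so}\qquad N^3\ge\frac{2(1-\eta)\gamma\nu^2}{9\kappa C}.
\end{equation}
Section~\ref{sec:general} extends this to any receiver and to adaptively chosen envelopes, which proves Eq.~\eqref{eq:cube}.

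\subsection{Separate optical modes and established readouts}\label{sec:sep}

\subsubsection{Separate modes and single tones}

If each mode takes part in one process only, we may choose $B_j$ separately for the two kinds of mode. A mode then contributes to Eq.~\eqref{S:cond} its cooperativity times $y^2/(4g)$, where $y=V+B_j$ for anti-Stokes and $y=V-B_j$ for Stokes scattering. In both cases $g=\eta(y_2-y)(y-y_1)$ with $y_2-y_1=1/\eta$, where $y_1=V+1-1/\eta$ and $y_1=V-1$, respectively.

If $y_1\le0$, the infimum of $y^2/(4g)$ over $y_1<y<y_2$ is zero. If $y_1>0$, the identity
\begin{equation}
y^2-4\eta y_1y_2\,g=\eta^2\big[(y_1+y_2)y-2y_1y_2\big]^2
\end{equation}
shows that there is an interior minimum equal to $\eta y_1y_2=V[\pm(2\eta-1)-\tau]$, with the upper sign for anti-Stokes scattering. Equation~\eqref{S:cond} can therefore be met whenever $CV(|2\eta-1|-\tau)<\nu+V$. This strict inequality persists for some $V_0>V$, so Sec.~\ref{sec:general} excludes added noise $V$. This proves Eq.~\eqref{eq:separate}.

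For the converse, take the better single tone, with $v_*=\pm u_*$, equality in Eq.~\eqref{eq:separate}, and the minimizing $B$. These satisfy Eq.~\eqref{S:stat}. Keep the drive constant and choose $k=-B\sqrt{2\eta\kappa}\,q+\lambda q/\sqrt{2\eta\kappa}$. Then $p=e^{-\lambda t}$ and $q=zp$ solve Eq.~\eqref{S:real}, and Eq.~\eqref{S:id} gives
\begin{equation}
N_h=V+(1-B)z^2+\frac{\lambda z^2}{4\eta\kappa}.
\label{S:single}
\end{equation}
At fixed $V$, $\eta$, and $\nu$, both $z^2$ and $\lambda/\kappa$ are proportional to $\gamma/\kappa$. Hence $N_h\to V$ as $\gamma/\kappa\to0$.

\subsubsection{Back-action evasion and high-gain amplification}

Back-action evasion has $v=0$. For the real system, the cross term in Eq.~\eqref{S:R} is $-2(uV+vB)pq$, so Eq.~\eqref{S:cond} applies with $M=|u|V$. The maximum of $g$ is $1/(4\eta)$, at $B=1-1/(2\eta)$. Added noise $V$ therefore requires
\begin{equation}
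C\ge\frac{\nu+V}{2\eta V^2},
\end{equation}
which is $(\nth+1)/\eta$ at $V=1$. The construction leading to Eq.~\eqref{S:single} shows that this is also attained as $\gamma/\kappa\to0$.

If the motion is first amplified and only then detected, $h=0$ during the amplification. Equations~\eqref{S:adj} and \eqref{S:N} do not depend on $\eta$ on that interval, so Eq.~\eqref{S:R} may be integrated over it with $\eta=0$. In the high-gain limit $p$ and $q$ tend to zero at the end of the interval, and the boundary term $U$ vanishes. The requirement is then Eq.~\eqref{eq:main} at $\eta=0$, which is $2(1+\sqrt2)(\nth+1)$ at $V=1$.

\subsection{Phase-space distributions of the heralded states}

The $P$ function of the $n$-phonon-subtracted thermal state~\cite{Enzian} and the $Q$ function of the $n$-phonon-added thermal state both have the form $|\beta|^{2n}e^{-|\beta|^2/m}/(\pi n!\,m^{n+1})$, with $m=\bar n$ and $m=\bar n+1$, respectively. The Fourier transform of this function is $L_n(m|\xi|^2)e^{-m|\xi|^2}$. Passing to $W_s$ multiplies the transform by $e^{-\mu|\xi|^2}$, with $\mu$ as given below Eq.~\eqref{eq:Ws}.

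Using $\sum_ny^nL_n(x)=e^{-xy/(1-y)}/(1-y)$ and inverting the resulting Gaussian gives, for small $y$,
\begin{equation}
\sum_ny^nW_s^{(n)}(\beta)=\frac1{\pi(m+\mu-y\mu)}\exp\Big[-\frac{(1-y)|\beta|^2}{m+\mu-y\mu}\Big].
\end{equation}
Expanding with the same generating function in the variable $y\mu/(m+\mu)$ yields Eq.~\eqref{eq:Ws}, with $\mu=0$ understood as a limit. For $\mu>0$ the argument of $L_n$ is nonpositive, and $W_s>0$. For $\mu<0$ the argument runs over $[0,\infty)$, where $L_n$ has $n$ simple zeros.

\end{document}
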